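\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Clonal interference among infinitely many non-transitive mutations:\\ a neutral equilibrium and a two-thirds law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an individual based model of competition in which mutants keep arriving, at a rate proportional to $\theta$, and each pair of clones has an independent random zero-sum interaction of order one. We prove that the stationary clone sizes follow exactly the Ewens formula of the neutral theory, and are independent of the interactions. The dynamics is nevertheless far from neutral. During a time $t$, logarithms of clone sizes move by $(t^2/\theta)^{1/3}$, and the population is shared between $(\theta t)^{2/3}$ clones. A new mutant reaches age $t$ with probability $(\theta t)^{-1/3}$, and size $m$ with probability $(\theta\log m)^{-1/2}$. These orders are established up to constant factors, in an explicit window which covers both the Gerrish--Lenski regime with many contenders and mutation supplies of order one.
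\end{abstract}

\section*{Introduction}

How likely is a new mutant to spread, and how quickly does a population renew itself? When mutations are rare, each of them meets a population at equilibrium, and its chances are proportional to its selective advantage \cite{Hal,Ch,CM}. In large asexual populations the mutants overlap in time and compete, which is called clonal interference \cite{GL}. Most of the theory of this regime gives each clone a fitness and lets the largest fitness win. In this transitive setting, Hermann et al.\ \cite{H} obtained the scaling limit when finitely many mutants contend at each time.

Competition need not be transitive. Billiard and Smadi \cite{BS} let it depend on the types of both individuals, and classified the outcomes when two mutations overlap. Already then, one mutant can help or hinder the other, and Rock-Paper-Scissors cycles can be born. This raises the question of what happens when mutations never stop and many clones interfere. The rigorous results that we know of do not reach this situation. They follow the population from one invasion to the next, for rare mutations \cite{CM} or finitely many types \cite{CMT,CKS}, and they need the residents to converge to an equilibrium or, for a single mutant, to a stable cycle \cite{BMST}.

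In this paper we answer the question for the model of \cite{BS} with random zero-sum competition. We find its stationary law exactly, for all values of the parameters: it is the neutral one (Theorem \ref{th1}). We then obtain matching upper and lower bounds for the speed of turnover (Theorem \ref{th2}) and for the chances of a new mutant (Theorem \ref{th3}). We never describe an individual sweep, and we do not need the residents to settle. The main step is a pair of inequalities for the random interaction matrix which hold for all possible histories of the population at once.

The closest earlier work is that of Pearce, Agarwala and Fisher \cite{PAF}, who analysed deterministic antisymmetric Lotka--Volterra systems with many strains by statistical mechanics and dynamical mean field theory. As we recall it, superdiffusion of the log-abundances with exponent $2/3$ already appears in their scaling analysis, so we claim the proof and not the prediction of this exponent. Mutants with independent interactions are considered, by non-rigorous methods and for slow evolution, in \cite{MF}. Theorem \ref{th1} is an infinite-alleles relative of the product measures of asymmetric inclusion processes \cite{GRV} and of the Dirichlet laws of zero-sum replicator dynamics \cite{HI}. Lemma \ref{lemmax} uses a dyadic decomposition in the spirit of de la Vega's work on random tournaments \cite{dlV}. In Section \ref{secmutant} we integrate Kendall's formula \cite{Ke} over the birth time. This device is Molchan's \cite{Mo}, and a periodic version is in \cite{BMST}.

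Sections \ref{secmodel} and \ref{secresults} contain the model and the results. Section \ref{seceq} treats the equilibrium, Section \ref{secmatrix} the interaction matrix and Section \ref{seclarge} the large clones. Theorems \ref{th2} and \ref{th3} are proven in Section \ref{secproofs}. Technical results are gathered in Appendix \ref{app}.

\section{Model}\label{secmodel}

Fix $\beta>\delta>0$, put $r:=\beta-\delta$, and fix a symmetric probability law $\nu$ on $[-1,1]$ which is not concentrated at $0$. The two other parameters are the carrying capacity $K\geq1$ and the mutation supply $\theta>0$.

A state $\omega=(n,A)$ consists of $k\geq0$ clones, their sizes $n=(n_1,\dots,n_k)\in\{1,2,\dots\}^k$, and an antisymmetric matrix $A=(a_{ij})$ with entries in $[-1,1]$. States are considered up to relabelling. As in \cite{BS}, the birth and death rates of clone $i$ are
\begin{equation}\label{rates}
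\beta n_i\qquad\text{and}\qquad\Big(\delta+\sum_j\frac{C_{i,j}}{K}n_j\Big)n_i,\qquad\text{where here }\ C_{i,j}:=1-a_{ij}.
\end{equation}
An empty clone is removed. At rate $\beta\theta$ a mutant is added. It founds a clone of size one, whose interactions with the other clones are independent with law $\nu$. As in \cite{H}, the influx of mutants is constant. It corresponds to about $\theta/(rK)$ mutations per birth.

The invasion fitness of a clone $i$ in a monomorphic $j$-population is $S_{ij}=ra_{ij}=-S_{ji}$. Selection is thus strong, and it is non-transitive: if $\nu(\{0\})=0$, three independent types form a Rock-Paper-Scissors cycle with probability $1/4$.

We write $|v|:=\sum_j|v_j|$ and $\|v\|$ for the Euclidean norm. Let $N_j(t)$ be the size of clone $j$ at time $t$, which is zero before its birth and after its extinction, and let
\[
x(t):=\frac{N(t)}{K},\qquad X(t):=\int_0^tx(s)\,ds,\qquad R(t):=\int_0^t(r-|x(s)|)\,ds .
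\]
The \textit{per capita} growth rate of clone $j$ is $r-|x|+(Ax)_j$. As $n^TAn=0$, the total size $|N|$ is a birth and death chain with rates $\beta(s+\theta)$ and $s(\delta+s/K)$ in state $s$. It is positive recurrent, with stationary law
\begin{equation}\label{pi}
\pi(s)=\frac1{\mathcal Z}\prod_{i=1}^s\frac{\beta(\theta+i-1)}{i(\delta+i/K)},\qquad s\geq0,
\end{equation}
where $\mathcal Z$ is a normalising constant.

\section{Results}\label{secresults}

\subsection{Can selection be seen in a snapshot?}

Recall that under the Ewens law \cite{Ew} on $s$ individuals, the probability of having $c_m$ clones of size $m$ for each $m$, where $\sum_m mc_m=s$, is
\[
\frac{s!}{\theta(\theta+1)\cdots(\theta+s-1)}\prod_{m\geq1}\frac{(\theta/m)^{c_m}}{c_m!}.
\]

\begin{theo}\label{th1}
For all $K$ and $\theta$, the process has a unique stationary law $\mu$, and converges to it in total variation from every state. Under $\mu$, the total size has law $\pi$. Given the total size, the clone sizes follow the Ewens law. Given the clone sizes, the $(a_{ij},i<j)$ are independent with law $\nu$.
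\end{theo}

Hence no statistic of the clone sizes at one time can distinguish this population from a neutral one. Even a complete knowledge of who beats whom says nothing about who is abundant. Among independent pair interactions, this property characterises zero-sum competition (Remark \ref{remconverse}).

From now on the process is stationary.

\subsection{How fast do the clones replace each other?}

The dynamics is governed by the two scales
\begin{equation}\label{scales}
\ell_t:=(t^2/\theta)^{1/3}\quad\text{and}\quad D_t:=(\theta t)^{2/3},\qquad\text{which satisfy}\quad D_t=\theta\ell_t,\quad t=\ell_t\sqrt{D_t}.
\end{equation}

\begin{defi}
For $\Lambda\geq3$, a time $t$ is $\Lambda$-admissible if
\[
D_t\geq\Lambda\qquad\text{and}\qquad\Lambda\log D_t\leq\ell_t\leq\frac{\log K}{\Lambda\log D_t}.
\]
\end{defi}

For fixed $\theta$, admissible times range from a constant to the order $(\log K/\log\log K)^{3/2}$. In the Gerrish--Lenski regime $\theta=\lambda/\log K$, with $\lambda$ large and $K\to\infty$, the ratio $t/\log K$ ranges from the order $1/\lambda$ to the order $\sqrt\lambda(\log\lambda)^{-3/2}$.

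We measure the turnover in two ways. The first is
\[
\mathcal D(t):=|X(t)|^2/\|X(t)\|^2 .
\]
Its inverse is the probability that two individuals, sampled independently from the history of the population on $[0,t]$, belong to the same clone. It is thus the effective number of clones which have shared the population. The second is the mean logarithmic displacement of the large clones,
\[
\Delta(t):=\frac1{\#\mathcal B}\sum_{j\in\mathcal B}\Big(\Big|\log\frac{N_j(t)}{N_j(0)}\Big|\wedge\log K\Big),\qquad\mathcal B:=\{j:N_j(0)>K^{3/4}\}.
\]

\begin{theo}\label{th2}
There exist $\Lambda,c,C>0$, depending only on $\beta,\delta,\nu$, such that for all $K$, $\theta$ and every $\Lambda$-admissible $t$, with probability at least $1-1/D_t$,
\[
c(\theta t)^{2/3}\leq\mathcal D(t)\leq C(\theta t)^{2/3}\qquad\text{and}\qquad c\Big(\frac{t^2}{\theta}\Big)^{1/3}\leq\Delta(t)\leq C\Big(\frac{t^2}{\theta}\Big)^{1/3}.
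\]
\end{theo}

Log-sizes thus move more slowly than in a sweep, where they are linear in $t$, and faster than in an environment with short memory, where they diffuse. A larger supply of mutants slows down each clone and increases the diversity.

\subsection{What are the chances of a new mutant?}

Add one mutant to the stationary population. Let $p(t)$ be the probability that its clone is alive at age $t$, and $q(m)$ the probability that its size ever reaches $m$.

\begin{theo}\label{th3}
Let $0<b<1/2$. There exist $\Lambda,c,C>0$, depending only on $\beta,\delta,\nu,b$, such that for all $K$, $\theta$ and every $\Lambda$-admissible $t$,
\begin{equation}\label{survival}
c(\theta t)^{-1/3}\leq p(t)\leq C(\theta t)^{-1/3},
\end{equation}
and, for $e^{\ell_t}\leq m\leq K^b$,
\begin{equation}\label{invasion}
c\,\frac{\ell_t}{\log m}\,(\theta\ell_t)^{-1/2}\leq q(m)\leq C(\theta\ell_t)^{-1/2}.
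\end{equation}
In particular $q(m)$ is of order $(\theta\log m)^{-1/2}$ whenever $\log m=\ell_t$ for an admissible $t$.
\end{theo}

For comparison, these probabilities are of order $1/t$ and $1/m$ for a critical branching process, and of order one for a beneficial mutant without interference. Taking $\ell_t=\log K/(\Lambda\log\lambda)$ in \eqref{invasion} gives the following square root law.

\begin{cor}\label{cor}
Let $0<b<1/2$ and $\lambda:=\theta\log K$. There exist $c,C>0$, depending only on $\beta,\delta,\nu,b$, such that for $C\leq\lambda\leq\exp(c\sqrt{\log K})$,
\[
\frac{c}{\sqrt{\lambda\log\lambda}}\leq q(K^b)\leq C\sqrt{\frac{\log\lambda}{\lambda}}.
\]
\end{cor}

\begin{rem}
The upper bound applies a fortiori to the probability of reaching a size of order $K$. We do not prove a matching lower bound for that probability: beyond $\sqrt K$, the effect of the mutant on its competitors is no longer hidden by demographic noise. Nor do we estimate the time needed to approach $\mu$.
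\end{rem}

\subsection{Where do the exponents come from?}

The following heuristics guides the proofs. By Theorem \ref{th1}, the log-sizes of the clones have density about $\theta$. If they move by $\ell$ during a time $t$, then about $D=\theta\ell$ clones can reach the top. These share the time $t$, so $\|X(t)\|\approx t/\sqrt D$. The log-size of clone $j$ moves by $(AX(t))_j$, which should be of order $\|X(t)\|$. Hence $\ell\approx t/\sqrt{\theta\ell}$, which is \eqref{scales}. The difficulty is that $X$ depends on $A$, and that the clones which matter are precisely those which $A$ has favoured.

\medskip
In the proofs, $L:=\log K$, and $c,C$ are positive constants which may change from line to line. They do not depend on $K,\theta,t$ or $\Lambda$.

\section{The equilibrium}\label{seceq}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $f(s):=\prod_{i=1}^s\beta/(\delta+i/K)$. The law described in the theorem is given by
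\[
\int F\,d\mu=\frac1{\mathcal Z}\sum_{k\geq0}\frac1{k!}\sum_{n_1,\dots,n_k\geq1}f(|n|)\prod_{i=1}^k\frac\theta{n_i}\ \E F(n,A).
\]
Write $\omega\pm e_i$ for the state obtained by adding or removing one individual of clone $i$, and $\omega\oplus\xi$ for the state with a new singleton clone $k+1$ whose row is $\xi$. For any nonnegative function $G$ of a state and one of its clones,
\begin{equation}\label{mecke}
\int\sum_in_iG(\omega,i)\,d\mu=\int\frac{\beta}{\delta+(|n|+1)/K}\Big[\sum_in_iG(\omega+e_i,i)+\theta\,\E G(\omega\oplus\xi,k+1)\Big]d\mu,
\end{equation}
where $\xi$ has independent entries of law $\nu$. Indeed, the terms with $n_i\geq2$ on the left give the first term on the right, since $n_i\cdot\theta/n_i=(n_i-1)\cdot\theta/(n_i-1)$. The terms with $n_i=1$ give the second one, since the row of clone $i$ is independent of the rest of $A$ and $\nu$ is symmetric.

Let $F\geq0$ be bounded. Take first $G(\omega,i)=(\delta+|n|/K)F(\omega)$. As $n^TAn=0$, the left side of \eqref{mecke} is the integral of $F$ times the total death rate. The right side is the rate of births and mutations, weighted by the value of $F$ after the jump.

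Take next $G(\omega,i)=(\delta+|n|/K-(An)_i/K)F(\omega-e_i)$. The left side is now the rate of deaths, weighted by the value of $F$ after the jump. As $a_{ii}=0$, the right side equals
\begin{equation}\label{balance}
\int F(\omega)\Big[\beta(|n|+\theta)-\frac{\beta}{K\delta+|n|+1}\big(n^TAn+\theta\,\E[\xi\cdot n]\big)\Big]d\mu .
\end{equation}
Both $n^TAn$ and $\E[\xi\cdot n]$ vanish, so this is the integral of $F$ times the total rate of births and mutations.

Adding the two identities gives $\int\mathcal LF\,d\mu=0$, where $\mathcal L$ is the generator. The process does not explode and its total jump rate is $\mu$-integrable, so $\mu$ is stationary. Since $|N|$ is positive recurrent, the process regenerates at its visits to the empty state, with cycles of finite mean and absolutely continuous length. Uniqueness and convergence follow.
\end{proof}

\begin{rem}\label{remconverse}
Suppose more generally that $a_{ii}=0$ and that the pairs $(a_{ij},a_{ji})$, $i<j$, are i.i.d.\ with an exchangeable law on $[-1,1]^2$. The same computation shows that the neutral law of the sizes, with an independent matrix, is stationary if and only if
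\[
n^TAn=\frac{\beta}{\delta+(|n|+1)/K}\big(n^TAn+\theta|n|\,\E a_{12}\big)\qquad\text{almost surely.}
\]
States with one clone force $\E a_{12}=0$. States with two clones then force $a_{12}+a_{21}=0$.
\end{rem}

\section{The interaction matrix}\label{secmatrix}

In this section $A$ is an antisymmetric $M\times M$ matrix whose entries above the diagonal are independent with law $\nu$. No constant depends on $M$. The facts (F1) to (F6) are recalled in Appendix \ref{app}.

For real $k\geq1$ and $v\in\R^M$, set
\[
w_j(k):=\log(e+j/k),\qquad\|v\|_{(k)}:=\max\Big(\|v\|,\ k^{-1/2}\sum_j\sqrt{w_j(k)}\,|v_j|\Big).
\]
This norm is comparable to $\|v\|$ for vectors supported by the first $k$ coordinates, and it penalises the use of many or remote coordinates. It is non-increasing in $k$, and changes by a factor at most $2$ when $k$ is halved. Let $U_k$ be its unit ball. For $V\subset\R^M$, let $\gamma(V):=\E\sup_{v\in V}g\cdot v$, where $g$ is a standard Gaussian vector.

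\begin{lem}\label{lembil}
We have $\gamma(U_k)\leq3\sqrt k$. With probability at least $1-Ce^{-k}$,
\[
|y^TAv|\leq C\sqrt k\,\|y\|_{(k)}\|v\|_{(k)}\qquad\text{for all }y,v\in\R^M.
\]
\end{lem}

\begin{proof}
Write $w_j=w_j(k)$. For $v\in U_k$,
\[
g\cdot v\leq2\sqrt k+\Big(\sum_j\big(|g_j|-2\sqrt{w_j}\big)_+^2\Big)^{1/2}.
\]
As $\E(|g_j|-u)_+^2\leq e^{-u^2/2}$, the last sum has mean at most $\sum_j(e+j/k)^{-2}\leq k$. This proves the first claim.

Let $A^+$ be the upper triangular part of $A$. Then $\sup_{y,v\in U_k}|y^TAv|\leq2\sup_{y,v\in U_k}y^TA^+v$. The last supremum is a convex $1$-Lipschitz function of the entries. Its mean is at most $C\sqrt k$ by (F1) and (F2), and (F3) concludes.
\end{proof}

Call \emph{history} any continuous map $X:[0,s]\to\R^M$ with $X(0)=0$ and non-decreasing coordinates. For $I=[u,u']$ write $X(I):=X(u')-X(u)$. As all increments are nonnegative,
\begin{equation}\label{super}
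\|X(I)\|^2\leq\|X(u')\|^2-\|X(u)\|^2 .
\end{equation}
The next lemma bounds the displacements that any history can produce, even if it is chosen with full knowledge of $A$.

\begin{lem}\label{lemmax}
Let $k_0\geq4$. With probability at least $1-Ce^{-\sqrt{k_0}/2}$, for all $k\geq k_0$, all histories $X$ and all $y\in\R_+^M$,
\[
\sum_jy_j\sup_{u\leq s}|(AX(u))_j|\leq C\sqrt k\,\|y\|_{(k)}\|X(s)\|_{(k)}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lembil} to all powers of two larger than $\sqrt{k_0}/2$. With the stated probability its inequality then holds, with a larger constant, at every real scale at least $\sqrt{k_0}$.

We may assume $\|y\|_{(k)}=\|X(s)\|_{(k)}=1$. The clock
\[
\chi(u):=\|X(u)\|^2+k^{-1/2}\sum_j\sqrt{w_j(k)}X_j(u)
\]
is continuous, non-decreasing and at most $2$. Let $\mathcal P_i$, $i\geq0$, be nested partitions of $[0,s]$ into $2^i$ intervals with equal increments of $\chi$. Put $k_i:=2^{-i}k$, and let $i_0$ satisfy $2^{i_0}\leq\sqrt k<2^{i_0+1}$. For $i\leq i_0$ we have $k_i\geq\sqrt{k_0}$ and $w_j(k_i)\leq(1+i)w_j(k)$. With \eqref{super}, this gives
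\[
\|X(I)\|_{(k_i)}\leq2\sqrt{1+i}\,2^{-i/2},\qquad I\in\mathcal P_i .
\]

Assign each $j$ to an interval $I\in\mathcal P_i$ which maximises $|(AX(I))_j|$. Let $y^I$ be the restriction of $y$ to the indices assigned to $I$, with the signs of $AX(I)$. These vectors have disjoint supports, so $\sum_I\|y^I\|\leq2^{i/2}$ and
\[
\sum_{I\in\mathcal P_i}\|y^I\|_{(k_i)}\leq2\sqrt{1+i}\,2^{i/2}.
\]
Consequently
\[
\sum_jy_j\max_{I\in\mathcal P_i}|(AX(I))_j|=\sum_{I\in\mathcal P_i}(y^I)^TAX(I)\leq C\sqrt k\,(1+i)2^{-i/2},
\]
which is summable in $i$. Each $X(u)$ is a sum of at most one $X(I)$ from each level $i\leq i_0$, and of a remainder $v$ with $|v|\leq2^{1-i_0}\sqrt k\leq4$. As $|a_{ij}|\leq1$, the remainders contribute at most $4|y|\leq4\sqrt k$.
\end{proof}

In the other direction, a population which is too concentrated cannot avoid favouring many clones.

\begin{lem}\label{lemanti}
There exists $c_0\in(0,1)$ with the following property. Let $m\leq M$, and let $V$ be a deterministic subset of the Euclidean unit sphere with $\gamma(V)\leq c_0\sqrt m$. Then with probability at least $1-Ce^{-cm}$,
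\[
\#\{i\leq m:(Av)_i\geq c_0\}\geq c_0m\qquad\text{for every }v\in V.
\]
\end{lem}

\begin{proof}
Let $\phi(u):=u_+\wedge1$. By (F5) there is $c_1>0$ such that $\E\phi(\xi\cdot v)\geq4c_1$ whenever $1/2\leq\|v\|\leq1$ and $\xi$ has independent entries of law $\nu$. Let $B\geq2$ be an integer constant to be chosen. We may assume $m\geq2B$. Take $B$ disjoint blocks $I\subset\{1,\dots,m\}$ of size $d:=\lfloor m/B\rfloor$, and write $v_I$ for the restriction of $v$ to $I$.

Fix a block. By Lemma \ref{lembil} with $k=d$, the square submatrix $A_{II}$ has operator norm at most $C\sqrt d$ with probability at least $1-Ce^{-d}$. The rows of the submatrix $A_{I,I^c}$ are independent. By (F4) and (F1), with probability at least $1-e^{-2c_1^2d}$,
\[
\sup_{v\in V}\sum_{i\in I}\Big[\E\phi\big((Av_{I^c})_i\big)-\phi\big((Av_{I^c})_i\big)\Big]\leq C\sqrt d\,\gamma(V)+c_1d .
\]
Here we used that a coordinate projection does not increase $\gamma$.

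Assume that these bounds hold for all blocks, and let $v\in V$. Some block satisfies $\|v_I\|^2\leq1/B$. For this block $\sum_{i\in I}|(Av_I)_i|\leq Cd/\sqrt B$, so
\[
\sum_{i\in I}\phi\big((Av)_i\big)\geq3c_1d-C\sqrt d\,\gamma(V)-Cd/\sqrt B\geq c_1d,
\]
if $B$ is large and then $c_0$ is small. As $\phi\leq1$, at least $c_1d/2$ indices satisfy $(Av)_i\geq c_1/2$. It remains to decrease $c_0$ if necessary.
\end{proof}

\section{The large clones}\label{seclarge}

Let $t$ be $\Lambda$-admissible, and write $\ell=\ell_t$, $D=D_t$. Admissibility gives
\[
L\geq\Lambda^2(\log D)^2,\qquad1/L\leq\theta\leq D,\qquad t\leq L\sqrt D .
\]
Hence, for $\Lambda$ large, $K$ is large and $D,L,t,\theta,1/\theta$ are smaller than any prescribed power of $K$. Also, for fixed $B\geq1$ and $\Lambda$ large, the times $Bt$ and $t/B$ are $\Lambda/(2B)$-admissible. We use these facts without further comment.

Let $\eps:=c_0/10$, and let $\kappa\in(0,1)$ be a small constant which will be fixed in Proposition \ref{prohit}. Until then, $c$ and $C$ do not depend on $\kappa$, while $\Lambda$ is large enough depending on $\kappa$. Set
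\[
J:=\lfloor\theta L/3\rfloor,\qquad M:=\lceil D^4L/\ell\rceil,\qquad Y(s):=AX(s),\qquad Y_j^*(s):=\sup_{u\leq s}|Y_j(u)|.
\]
The following lemma is proven in Appendix \ref{app}.

\begin{lem}\label{lemgood}
The clones present at time $0$ and the later mutants can be labelled by $1,2,\dots$, independently of $t$, so that the $(a_{ij},i<j)$ are independent with law $\nu$ and, with probability at least $1-CD^{-2}$:
\begin{enumerate}
\item[(a)] $r/2\leq|x(s)|\leq2r$ and $|R(s)|\leq3$ for all $s\leq K^{1/20}$;
\item[(b)] all clones alive at some time in $[0,t/\kappa]$ have a label at most $M$;
\item[(c)] $N_j(0)\leq K^{3/4}$ for $j>J$, and for $j\leq J$,
\[
0.9\,j/\theta-\eps\ell\leq\log(K/N_j(0))\leq1.2\,j/\theta+\eps\ell;
\]
\item[(d)] if $u\leq s\leq t/\kappa$ and $N_j\geq\sqrt K$ on $[u,s)$, then
\[
\big|\log N_j(s)-\log N_j(u)-Y_j(s)+Y_j(u)\big|\leq8 .
\]
\end{enumerate}
\end{lem}

Let $\mathcal G_t$ be the event that (a) to (d) hold, together with the conclusion of Lemma \ref{lemmax} for the first $M$ labels and $k_0=\sqrt D$. Then $\P(\mathcal G_t)\geq1-CD^{-2}$. Define the depth of label $j$, in units of $\ell$, by
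\[
\rho_j:=\min(j/D,\ L/\ell).
\]
On $\mathcal G_t$ we have two consequences, for $s\leq t/\kappa$. First, for all $j$,
\begin{equation}\label{upper}
\sup_{u\leq s}x_j(u)\leq\exp\big(2Y_j^*(s)-\ell\rho_j/4+\ell+8\big).
\end{equation}
Indeed, by (c), both $N_j(0)$ and $\sqrt K+1$ are at most $Ke^{\ell-\ell\rho_j/4}$, and (d) applies to each excursion of $N_j$ above $\sqrt K$. Second,
\begin{equation}\label{track}
j\leq J\ \text{ and }\ Y_j^*(s)\leq L/20\quad\Longrightarrow\quad\big|\log(N_j(s)/N_j(0))-Y_j(s)\big|\leq8 .
\end{equation}
Indeed $N_j(0)\geq K^{0.59}$ by (c), so (d) prevents $N_j$ from falling below $\sqrt K$ before time $s$.

The key lemma says that deep clones contribute little to $X$. It is obtained by testing Lemma \ref{lemmax} against the history itself.

\begin{lem}\label{lemkey}
On $\mathcal G_t$, let $s\leq t/\kappa$ and $\sqrt D\leq k\leq D^2$ satisfy $\|X(s)\|\leq\ell$ and $|X(s)|\leq\ell\sqrt k$. Then, with $h:=1+\log_+(D/k)$,
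\[
\sum_j\rho_jX_j(s)\leq C_1h\,\ell\sqrt k\qquad\text{and}\qquad\|X(s)\|_{(k)}\leq C_1\sqrt h\,\ell ,
\]
where $C_1$ depends only on $\beta,\delta,\nu$.
\end{lem}

\begin{proof}
Drop $s$ from the notation, and put $T:=|X|$ and $w_j:=w_j(k)$. By (a), $s\leq2T/r$. Integrating \eqref{upper} in time, we get for $X_j>0$
\[
\ell\rho_j/4\leq2Y_j^*+C\ell+\log(T/X_j).
\]
We multiply by $X_j$ and sum. Since $\sum_j1/(2j^2)\leq1$, Jensen's inequality gives
\[
\sum_jX_j\log(T/X_j)\leq\sum_jX_j\log(2j^2)\leq C\ell\sum_jX_jw_j,
\]
where we used $\log k\leq2\log D\leq2\ell$. By the Cauchy--Schwarz inequality and $T\leq\ell\sqrt k$,
\begin{equation}\label{cs}
\|X\|_{(k)}^2\leq\ell^2+\frac{\ell}{\sqrt k}\sum_jX_jw_j .
\end{equation}
Lemma \ref{lemmax} with $y=X$ gives $\sum_jX_jY_j^*\leq C\sqrt k\|X\|_{(k)}^2$. Altogether, for a constant $C_*\geq1$,
\begin{equation}\label{selfbound}
\sum_jX_j\rho_j\leq C_*\ell\sqrt k+C_*\sum_jX_jw_j .
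\end{equation}

Now $w_j\leq\log(e+j/D)+h-1$, and we claim that
\[
C_*\log(e+j/D)\leq\rho_j/2+C,\qquad j\leq M .
\]
This is clear if $\rho_j=j/D$. Otherwise $\rho_j=L/\ell\geq\Lambda\log D$, whereas $\log(e+j/D)\leq2+3\log D+\log(L/\ell)$, and the claim holds for $\Lambda$ large. Hence $C_*w_j\leq\rho_j/2+Ch$. Inserting this in \eqref{selfbound} gives the first bound. It also gives $\sum_jX_jw_j\leq Ch\ell\sqrt k$, and \eqref{cs} yields the second bound.
\end{proof}

\begin{pro}\label{prohit}
Let $\tau_t:=\inf\{s:\|X(s)\|=\ell_t\}$. There exists $\kappa\in(0,1)$, depending only on $\beta,\delta,\nu$, such that for $\Lambda$ large
\[
\P(\kappa t\leq\tau_t\leq t/\kappa)\geq1-CD^{-2}.
\]
\end{pro}

\begin{proof}
We take $\kappa\leq\min(r/2,1/(2r))$ and work on $\mathcal G_t$.

\medskip\noindent\textbf{The population cannot be too diverse.} Suppose that $\tau_t>t/\kappa$. Let $T:=|X(t/\kappa)|$, so that $rt/(2\kappa)\leq T\leq2rt/\kappa$. Then $k:=(T/\ell)^2$ lies in $[D,D^2]$, and Lemma \ref{lemkey} gives $\sum_j\rho_jX_j(t/\kappa)\leq C_1T$. The labels with $\rho_j\leq2C_1$ therefore carry a mass at least $T/2$. As $L/\ell>2C_1$, there are at most $2C_1D$ of them. By the Cauchy--Schwarz inequality,
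\[
T^2/4\leq2C_1D\ell^2=2C_1t^2 .
\]
This contradicts $T\geq rt/(2\kappa)$ if $\kappa$ is small.

\medskip\noindent\textbf{The population cannot be too concentrated.} Let $k:=(2r\kappa)^2D$, $h:=1+\log(D/k)$, $m:=\lceil c_0D/4\rceil$ and
\[
V:=\{v\in\R^M:\|v\|=1,\ \|v\|_{(k)}\leq C_1\sqrt h\}.
\]
By Lemma \ref{lembil}, $\gamma(V)\leq3C_1\sqrt{kh}$. This is at most $c_0\sqrt m$ if $\kappa$ is small, and we now fix $\kappa$. We add to $\mathcal G_t$ the event of Lemma \ref{lemanti} for this $V$ and $m$.

Suppose that $\tau:=\tau_t<\kappa t$. Then $|X(\tau)|\leq\ell\sqrt k$, so $X(\tau)/\ell\in V$ by Lemma \ref{lemkey}. Hence at least $c_0m$ labels $j\leq m$ satisfy $Y_j(\tau)\geq c_0\ell$. We have $m\leq J$, and (c) gives $\log(K/N_j(0))\leq c_0\ell/2$ for these labels. If one of them had $Y_j^*(\tau)\leq L/20$, then \eqref{track} would give
\[
x_j(\tau)\geq e^{c_0\ell/2-8}>2r,
\]
contrary to (a). Therefore $\sum_{j\leq m}Y_j^*(\tau)\geq c_0mL/20$.

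On the other hand, Lemma \ref{lemkey} at scale $D$ gives $\|X(\tau)\|_{(D)}\leq C_1\ell$. Lemma \ref{lemmax} at scale $D$, with $y$ the indicator of $\{1,\dots,m\}$, then gives $\sum_{j\leq m}Y_j^*(\tau)\leq CD\ell$. Thus $L\leq C\ell$, which is false for $\Lambda$ large.
\end{proof}

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{secproofs}

From now on $\kappa$ is fixed. Proposition \ref{prohit}, applied to $\kappa t$ and $t/\kappa$, shows that $\tau_{\kappa t}\leq t\leq\tau_{t/\kappa}$ with probability at least $1-CD^{-2}$. As $\|X\|$ is non-decreasing, the event
\begin{equation}\label{defE}
\mathcal E_t:=\big\{\kappa^{2/3}\ell_t\leq\|X(t)\|\leq\kappa^{-2/3}\ell_t,\ \text{and (a) holds}\big\}
\end{equation}
has probability at least $1-CD^{-2}\geq1-1/D$.

\subsection{Turnover}

\begin{proof}[Proof of Theorem \ref{th2}]
On $\mathcal E_t$, $|X(t)|$ is of order $t$, so $\mathcal D(t)$ is of order $t^2/\ell^2=D$.

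For $\Delta(t)$ we work on $\mathcal E_t\cap\mathcal G_{t'}$, with $t':=t/\kappa$. There $|X(t)|\leq2rt\leq\ell_{t'}\sqrt{D_{t'}}$ and $\|X(t)\|\leq\ell_{t'}$. Lemma \ref{lemkey} thus gives $\|X(t)\|_{(D_{t'})}\leq C\ell$. As $J\geq D_{t'}$, Lemma \ref{lemmax} at scale $J$ yields
\begin{equation}\label{sumY}
\sum_{j\leq J}Y_j^*(t)\leq CJ\ell .
\end{equation}
By (c), with $m:=\lfloor J/2\rfloor$, we have $\{1,\dots,m\}\subset\mathcal B\subset\{1,\dots,J\}$. By \eqref{track}, the term $j$ in the definition of $\Delta(t)$ is at most $20Y_j^*(t)+8$. This proves the upper bound.

The vector $X(t)/\|X(t)\|$ lies in the deterministic set $V:=\{v:\|v\|=1,\|v\|_{(D_{t'})}\leq C\}$. We have $\gamma(V)\leq C\sqrt D\leq c_0\sqrt m$, because $m\geq\Lambda D/10$. By Lemma \ref{lemanti}, outside an event of probability $Ce^{-cD}$, at least $c_0m$ labels $j\leq m$ satisfy $Y_j(t)\geq c\ell$. By \eqref{sumY}, at most $CJ\ell/L\leq c_0m/2$ of them have $Y_j^*(t)>L/20$. By \eqref{track}, each of the others contributes at least $c\ell-8$. This proves the lower bound.
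\end{proof}

\subsection{The fate of a mutant}\label{secmutant}

\begin{proof}[Proof of Theorem \ref{th3}]
\textbf{Step 1: a mutant without influence.} Let $\xi=(\xi_j)$ have independent entries of law $\nu$, independent of the stationary population, and set
\[
W(s):=R(s)+\xi\cdot X(s).
\]
This process has stationary increments, and $W'\leq\beta-\delta$. Given the population and $\xi$, let $Z_s$ be a linear birth and death process started from one individual at time $s$, with individual rates $\beta$ and $\beta-W'(u)$ at time $u$. Put
\[
\tilde p(t):=\P(Z_0(t)>0),\qquad\tilde q(m,t):=\P\Big(\sup_{u\leq t}Z_0(u)\geq m\Big).
\]

The pair formed by the population and $Z_0$ has the same rates as the true population with an added mutant, except that all individual death rates are smaller, by at most $2Z_0/K$. These rates are at least $\delta$. Stop both processes when the mutant reaches a size $m\leq K$. By the entropy formula for jump processes, the relative entropy of the two laws on $[0,t]$ is at most
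\[
\delta^{-1}(2m/K)^2\int_0^t(\E|N(u)|+m)\,du\leq Cm^2t/K ,
\]
since $\E|N(u)|\leq CK$ (see Appendix \ref{app}). By Pinsker's inequality, their total variation distance is at most
\begin{equation}\label{tv}
Cm\sqrt{t/K}.
\end{equation}

\medskip\noindent\textbf{Step 2: integration over the birth time.} For $s\leq t$, let $H(s,t):=1+\beta\int_s^te^{W(t)-W(u)}du$. Kendall's formula \cite{Ke} states that for integers $m\geq1$,
\[
\P(Z_s(t)\geq m\mid W)=\frac{e^{W(t)-W(s)}}{H(s,t)}\Big(1-\frac1{H(s,t)}\Big)^{m-1}.
\]
As $\partial_sH=-\beta e^{W(t)-W(s)}$, we obtain
\begin{equation}\label{kendall}
\beta\int_s^t\P(Z_u(t)\geq m\mid W)\,du=\int_1^{H(s,t)}\Big(1-\frac1y\Big)^{m-1}\frac{dy}y .
\end{equation}
The right side equals $\log H(s,t)$ for $m=1$, and is always at least $e^{-1}(\log H(s,t)-\log m)_+$. Since $W'\leq\beta$, we have for $t\geq1$
\begin{equation}\label{boundH}
W(t)-C\leq\log H(0,t)\leq\min\Big(\beta t,\ \log(1+\beta t)+2\sup_{u\leq t}|W(u)|\Big).
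\end{equation}

\medskip\noindent\textbf{Step 3: survival.} By stationarity and \eqref{kendall},
\[
\beta\int_0^t\tilde p(u)\,du=\E\log H(0,t).
\]
The vector $\xi$ is independent of $X$. By \eqref{boundH}, (F5) and (F6), the expectation of $\log H(0,t)$ on $\mathcal E_t$ lies between $c\ell$ and $C\ell$; here we use that $\ell$ is large and $\log t\leq\ell/4$. The complement of $\mathcal E_t$ contributes between $0$ and $\beta t/D\leq\beta\ell$. Hence
\[
c\ell_t\leq\int_0^t\tilde p(u)\,du\leq C\ell_t .
\]
As $\tilde p$ is non-increasing, $\tilde p(t)\leq C\ell/t$. For a large constant $B$ we also get
\[
Bt\,\tilde p(t)\geq\int_t^{Bt}\tilde p(u)\,du\geq(cB^{2/3}-C)\ell\geq\ell .
\]
Thus $\tilde p(t)$ is of order $\ell/t=D^{-1/2}$.

To return to $p(t)$, take $m=\lceil K^{1/4}\rceil$. Given $W$, the process $Z_0e^{-W}$ is a martingale. Doob's inequality and (F6) give
\[
\tilde q(m,t)\leq K^{-1/8}+\P\Big(\sup_{u\leq t}W(u)>L/8\Big)\leq K^{-1/8}+\frac1D+Ce^{-c(L/\ell)^2}\leq\frac2D .
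\]
By \eqref{tv}, $|p(t)-\tilde p(t)|\leq\tilde q(m,t)+Cm\sqrt{t/K}\leq3/D$. This proves \eqref{survival}.

\medskip\noindent\textbf{Step 4: upper bound on $q$.} It is enough to consider $m=\lceil e^\ell\rceil\leq K^{1/4}$. By \eqref{tv},
\[
q(m)\leq p(t)+\tilde q(m,t)+1/D .
\]
Let $\mathcal N$ be the least number of intervals in a partition of $[0,2t]$ such that $W$ oscillates by at most $\ell/2$ on each of them. On $\mathcal E_{2t}$, cut $[0,2t]$ into $i$ intervals with equal increments of $\|X\|^2$. By \eqref{super}, each has $\|X(I)\|\leq C\ell/\sqrt i$. As $|R|\leq3$, (F6) gives $\P(\mathcal N>i,\mathcal E_{2t})\leq Cie^{-ci}$. Hence $\E[\mathcal N;\mathcal E_{2t}]\leq C$.

Condition on $W$, and consider a clone $Z_s$ born in an interval of an optimal partition. To reach $m$, it must either do so within this interval, which has probability at most $e^{-\ell/2}$ by Doob's inequality, or be alive at its end. By \eqref{kendall},
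\[
\int_0^{2t}\P\Big(\sup_{s\leq u\leq2t}Z_s(u)\geq m\Bigm|W\Big)ds\leq2te^{-\ell/2}+\frac{\mathcal N}\beta\log\big(1+2\beta te^{\ell/2}\big)\leq C\mathcal N\ell .
\]
The left side is also at most $2t$, and its expectation is at least $t\tilde q(m,t)$. Therefore $t\tilde q(m,t)\leq C\ell+2t/D\leq C\ell$, and $q(m)\leq CD^{-1/2}$.

\medskip\noindent\textbf{Step 5: lower bound on $q$.} Let $e^\ell\leq m\leq K^b$. Rounding up, we may assume that $m$ is an integer. Cut $[0,Bt]$ into $B$ intervals of length $t$, where the integer $B$ is chosen below. By stationarity, \eqref{defE} and Markov's inequality, with probability at least $1/2$, at least half of them satisfy $\|X(I)\|\geq\kappa^{2/3}\ell$. By \eqref{super}, we then have $\|X(Bt)\|\geq c\ell\sqrt B$.

Take $B:=\lceil C(\log m/\ell)^2\rceil$ with $C$ large, so that $Bt\leq K^{1/20}$. By (a), (F5) and \eqref{boundH}, $\log H(0,Bt)\geq2\log m$ with probability at least $c$. Stationarity and \eqref{kendall} now give $\beta Bt\,\tilde q(m,Bt)\geq c\log m$, that is,
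\[
\tilde q(m,Bt)\geq c\,\frac{\ell}{\log m}D^{-1/2}.
\]
The error \eqref{tv} is at most $CK^{b-1/2}\sqrt{Bt}$. As $b<1/2$, it is less than half of this bound for $\Lambda$ large. This proves \eqref{invasion}.
\end{proof}

\appendix
\section{Technical results}\label{app}

We use the following standard facts, for which we refer to \cite{BLM,LT,Ve}. Below, $\zeta$ is a vector with independent symmetric coordinates in $[-1,1]$, and $\xi$ has independent coordinates of law $\nu$.

\begin{itemize}
\item[(F1)] (Gaussian comparison.) If $\Phi$ is convex, $\E\Phi(\zeta)\leq\E\Phi(\sqrt{\pi/2}\,g)$.
\item[(F2)] (Chevet.) If $G$ is a standard Gaussian matrix and $V$ is a symmetric subset of the Euclidean unit ball, $\E\sup_{y,v\in V}y^TGv\leq C\gamma(V)$.
\item[(F3)] (Talagrand.) If $\Phi$ is convex and $1$-Lipschitz, $\P(\Phi(\zeta)>\E\Phi(\zeta)+u)\leq Ce^{-cu^2}$.
\item[(F4)] (Symmetrisation, contraction and bounded differences.) Let $\zeta^1,\dots,\zeta^d$ be independent copies of $\zeta$, let $\phi:\R\to[0,1]$ be $1$-Lipschitz, and let $F:=\sup_{v\in V}\sum_i[\E\phi(\zeta^i\cdot v)-\phi(\zeta^i\cdot v)]$. Then $\E F\leq2\,\E\sup_{v\in V}\sum_i\zeta^i\cdot v$ and $\P(F>\E F+u)\leq e^{-2u^2/d}$.
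\item[(F5)] (Paley--Zygmund.) $\P(\xi\cdot v\geq c\|v\|)\geq c$ for all $v$.
\item[(F6)] (Dudley.) For a deterministic history $X$, $\P(\sup_{u\leq s}|\xi\cdot X(u)|>y\|X(s)\|)\leq Ce^{-cy^2}$. The chaining bound applies because, by \eqref{super}, the range of $X$ is covered by $1+\eta^{-2}$ balls of radius $\eta\|X(s)\|$ for each $\eta>0$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lemgood}]
\textbf{Total size.} By \eqref{pi},
\[
\frac{\pi(s+1)}{\pi(s)}=\frac{\beta}{\delta+(s+1)/K}\cdot\frac{s+\theta}{s+1}.
\]
This ratio is at most $1-c$ for $s\geq5rK/4$. For $s\leq3rK/4$ the first factor is at least $1+c$, and any product of consecutive second factors is at least $(\theta\wedge1)/(rK+1)$. Hence $\E|N|\leq CK$ and $\P(|x|\notin[2r/3,3r/2])\leq Ce^{-cK}$. By stationarity, the mean number of exits of $|x|$ from $[r/2,2r]$ before time $K^{1/20}$ is at most $CK^2e^{-cK}$. This gives the first part of (a).

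\medskip\noindent\textbf{Labels, (b) and (c).} Given $|N(0)|$, the Ewens partition is obtained by sending the individuals independently to boxes $j\geq1$ with probabilities $p_j=\eta_j\prod_{i<j}(1-\eta_i)$, where the $\eta_i$ are independent and $\P(\eta_i>u)=(1-u)^\theta$ \cite[Chapter 3]{Pi}. Give the label $j\leq J$ to box $j$, even if it is empty. Give the next labels to the other non-empty boxes, and then to the mutants in their order of arrival. By Theorem \ref{th1}, the interactions form an i.i.d.\ array, which we complete independently for the pairs which never meet.

Given $|N(0)|=s\geq1$, the mean number of clones is $\sum_{i<s}\theta/(\theta+i)\leq1+\theta(1+\log s)$. The mean number of labels used by time $t/\kappa$ is thus at most $C(\theta L+\theta t/\kappa)\leq CD^{3/2}L/(\kappa\ell)$. Markov's inequality gives (b).

The variable $\Gamma_j:=-\theta\sum_{i\leq j}\log(1-\eta_i)$ is a sum of $j$ independent standard exponential variables. By the maximal inequality for its exponential martingales, with probability at least $1-2e^{-cD}$,
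\[
|\Gamma_j-j|\leq j/10+\eps D/4\qquad\text{for all }j .
\]
As $\P(\eta_j\leq u)\leq2\theta u$ for $u\leq1/2$, we also have $\log(1/\eta_j)\leq j/(10\theta)+\eps\ell/4$ for all $j$, outside an event of probability $20\theta^2e^{-\eps\ell/4}\leq D^{-2}$. Now $\log(1/p_j)=\Gamma_{j-1}/\theta+\log(1/\eta_j)$ and $1/\theta=\ell/D\leq\eps\ell/4$. Therefore
\[
0.9\,j/\theta-\eps\ell/2\leq\log(1/p_j)\leq1.2\,j/\theta+\eps\ell/2,\qquad\sum_{j>J}p_j=e^{-\Gamma_J/\theta}\leq K^{-0.29}.
\]
For $j\leq J$, the binomial variable $N_j(0)$ then has conditional mean at least $cK^{0.59}$. By Chebyshev's inequality, all these variables are within a factor $2$ of their means, outside an event of probability $CJK^{-0.59}$. By Markov's inequality, the other boxes contain at most $K^{3/4}$ individuals, outside an event of probability $CK^{-0.04}$. This gives (c).

\medskip\noindent\textbf{Demographic noise.} Stop the process when $|x|$ leaves $[r/2,2r]$, so that all individual rates are bounded. For $j\leq M$ consider
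\[
\Xi_j(s):=\sum_{u\leq s}\mathbf 1_{\{N_j(u-)\geq\sqrt K\}}\log\frac{N_j(u)}{N_j(u-)}-\int_0^s\mathbf 1_{\{N_j(u)\geq\sqrt K\}}\big(r-|x(u)|+(Ax(u))_j\big)du .
\]
Since $\log(1\pm1/n)=\pm1/n+O(n^{-2})$, this is the sum of a drift and a martingale, and both the drift and the bracket are bounded by $Cs/\sqrt K$. By Doob's inequality, $|\Xi_j(s)|\leq1$ for all $j\leq M$ and $s\leq K^{1/20}$, outside an event of probability $CMK^{1/20-1/2}\leq D^{-2}$.

The same argument applies to the total size, whose growth rate is $r-|x|+\beta\theta/|N|$. It gives $|R(s)-\log(|N(s)|/|N(0)|)|\leq1$, and so $|R(s)|\leq1+\log4\leq3$. This completes (a). The bounds on $\Xi_j$ and $R$ together give (d).
\end{proof}

\end{document}
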